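\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\al}{\alpha}
\newcommand{\gm}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\rd}{{\mathbb R^d}}
\newcommand{\X}{\mathbb X}
\newcommand{\law}{\mathcal L}
\newcommand{\Dom}{\mathfrak D}
\newcommand{\Ran}{\mathfrak R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Representations of strictly operator stable distributions]{Stochastic integral and series representations for strictly operator stable distributions}
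\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maejima, Rosi\'nski and Ueda determined the laws of the integrals $\int_0^\infty t^{-1/\al}dX_t$, where $X$ is a L\'evy process in $\rd$. We solve the problem with a matrix exponent $E$ in place of $1/\al$. A strictly operator stable law without Gaussian part is the law of $\int_0^\infty t^{-E}dX_t$ if and only if it is concentrated on the linear span of its jumps. It has a shot-noise series without centering if and only if it is concentrated on the closed convex cone of its jumps. In separable Banach spaces, when $1$ is at most a pole of the resolvent of $E$, we find exactly the exponents for which the span criterion persists. They include all scalars. We also give a single kernel that represents all full $1$-stable laws on $\rd$, strictly stable or not, and prove that for $d\ge2$ no kernel has a larger class of $1$-stable laws as its range.
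\end{abstract}

\maketitle

\section{Introduction}

Let $\X$ be a real separable Banach space, for example $\rd$, and let $\mathrm{ID}(\X)$ be the set of infinitely divisible laws on it. We write $\law(Y)$ for the law of $Y$ and $\{X_t^{(\mu)}\}$ for a L\'evy process with law $\mu$ at time one. A deterministic kernel $f$ defines the mapping
\[
\Phi_f(\mu)=\law\left(\lim_{\ep\downarrow0,\,T\uparrow\infty}\int_\ep^T f(t)\,dX_t^{(\mu)}\right)
\]
on the set $\Dom(\Phi_f)$ of those $\mu$ for which the limit exists in probability. Its range is denoted by $\Ran(\Phi_f)$.

The selfdecomposable and the operator selfdecomposable laws are classical examples of such ranges \cite{JV,SY}. Stable laws were treated by Maejima, Rosi\'nski and Ueda. Their main theorem \cite[Theorem 3.3]{MRU} concerns $\X=\rd$ and $f(t)=t^{-1/\al}$, $0<\al<2$. For $\al\ne1$ the range is the class of strictly $\al$-stable laws. For $\al=1$ it consists of the strictly $1$-stable laws whose shift lies in the span of the support of the spectral measure. They also identified the laws obtained from compound Poisson processes, that is, from shot-noise series without centering \cite[Theorem 3.4]{MRU}.

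We extend these results to the operator stable laws introduced by Sharpe \cite{Sh}, and by Krakowiak \cite{Kr} in Banach spaces. The relevant mapping is $\Xi_E=\Phi_f$ with $f(t)=t^{-E}$. Strict operator stability was characterized by Sato \cite{Sa87}. Series for operator stable laws, in general with centering terms, are known from \cite{HHV,Ro}. Evans and Molchanov \cite{EM} obtain LePage series in great generality once the law is known to be that of a sum of Poisson points. To our knowledge, neither the range of $\Xi_E$ nor the class of laws with an uncentered series has been determined for non-scalar $E$.

Theorems \ref{main} and \ref{series} determine both in $\rd$, with no restriction on Jordan blocks or non-real eigenvalues. The conditions are that the law be carried by the linear span, respectively the closed convex cone, of the support of its L\'evy measure. No distinction between values of the index is needed.

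Theorem \ref{banach} treats Banach spaces. It extends the main theorem of \cite{MRU} to every separable Banach space, with no assumption of type or cotype. One might expect that every full strictly operator stable law without Gaussian part is representable there too. Example \ref{hilbert} shows that this is false.

Theorem \ref{kernel} returns to $\al=1$ in $\rd$. A $1$-stable law need not be a translate of a strictly stable one, so \cite{MRU} does not cover these laws even up to a shift. We represent all the full ones by a rearrangement of the kernel $1/t$, and we show that for $d\ge2$ this range is the largest possible, even among matrix-valued kernels. It follows that the strictly $1$-stable laws form a range only when $d=1$. A non-representability result for a different class, the completely selfdecomposable laws, appears in \cite[Proposition 15.7]{Zh}.

The proofs develop the device, used in \cite{MRU}, of moving the mass of a L\'evy measure along rays. We turn it into a linear control problem with monotone controls (Proposition \ref{control}). The resulting eigenvector test, Lemma \ref{alt}, is modelled on Brammer's criterion for controllability with positive controls \cite{Br}.

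\section{Preliminaries}

We use the following standard facts; see \cite[Chapter 3]{AG} and \cite[Chapter 5]{Li}. The class $\mathrm{ID}(\X)$ is weakly closed. Each $\mu$ in it has characteristic functional $\exp\psi_\mu$, where, for $z\in\X^*$,
\[
\psi_\mu(z)=-\tfrac12Q(z)+\int\big(e^{i\la z,x\ra}-1-i\la z,x\ra\one_{\{\|x\|\le1\}}\big)\nu(dx)+i\la z,\gm\ra .
\]
The Gaussian covariance $Q$, the L\'evy measure $\nu$ and the vector $\gm$ are unique, and $\nu$ is finite outside each neighbourhood of $0$. A measure dominated by a L\'evy measure is a L\'evy measure. If $\nu$ has bounded support, then $\mu$ has a finite first moment. When $Q=0$ we write $\mu=[\nu,\gm]$.

For $\rho=[M,b]$ let $V_\rho$ be the closed linear span of $\supp M$, and $C_\rho$ the closed convex cone generated by $\supp M$. Both are $\{0\}$ if $M=0$. If $\law(Y)=\rho$, then $\la z,Y\ra$ is degenerate exactly when $z$ vanishes on $V_\rho$, and then it equals $\la z,b\ra$. Hence
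\begin{equation}\label{span}
\rho(V_\rho)=1\iff b\in V_\rho\iff\text{no $\la z,Y\ra$ is a nonzero constant.}
\end{equation}
This holds if $\rho$ is \emph{full}, that is, not concentrated on a closed affine hyperplane.

Throughout, $E$ is a bounded operator on $\X$ whose spectrum lies in the open right half-plane, as is the case for every exponent of a full operator stable law on $\rd$ \cite{Sh}. Put
\[
t^E=e^{(\log t)E},\qquad B=I-E .
\]
Following \cite{Ju}, we replace the given norm $|\cdot|$ by the equivalent norm $\|x\|=\int_0^\infty|e^{-sE}x|\,ds$, with unit sphere $S$. For $E=I$ nothing changes. For $x\neq0$ the function $v\mapsto\|e^{vE}x\|$ increases strictly from $0$ to $\infty$, and $(v,\xi)\mapsto e^{vE}\xi$ is a homeomorphism of $\R\times S$ onto $\X\setminus\{0\}$. So every L\'evy measure has a unique expression
\begin{equation}\label{polar}
\nu(D)=\int_{\R\times S}\one_D(e^{vE}\xi)\,e^{-v}\,\pi(dv,d\xi).
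\end{equation}
We call $\pi$ the \emph{polar measure} of $\nu$. It is finite on the sets $[a,c]\times S$.

For $u\in\R$ put $R_u\psi(z)=e^u\psi(e^{-uE^*}z)$. If $\mu=[\nu,\gm]$, substitution shows that $R_u\psi_\mu$ is the exponent of $[\nu_u,h(u)]$. Here the polar measure of $\nu_u$ is the image of $\pi$ under $(v,\xi)\mapsto(v-u,\xi)$, and
\begin{equation}\label{h1}
h(u)=e^{uB}\Big(\gm+\int e^{-vB}\xi\,(\one_{\{v\le u\}}-\one_{\{v\le0\}})\,\pi(dv,d\xi)\Big).
\end{equation}
By variation of constants, $h$ is the unique locally bounded solution of
\begin{equation}\label{h2}
h(u)=\gm+\int_0^uBh(v)\,dv+\int\xi\,(\one_{\{v\le u\}}-\one_{\{v\le0\}})\,\pi(dv,d\xi).
\end{equation}

Let $S_E^0(\X)$ be the class of strictly operator stable laws with exponent $E$ and without Gaussian part. It consists of the laws $\rho=[M,b]$ such that $\psi_\rho(t^{E^*}z)=t\psi_\rho(z)$ for all $t>0$, or equivalently $R_u\psi_\rho=\psi_\rho$ for all $u$. By \eqref{h2}, this means that the polar measure of $M$ is $dv\,\ld(d\xi)$ for a finite measure $\ld$ on $S$, and that
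\begin{equation}\label{strict}
Bb+J1=0,\qquad\text{where}\quad Jq=\int_S\xi\,q(\xi)\,\ld(d\xi)
\end{equation}
for bounded Borel functions $q$; compare \cite{Sa87}. We call $(\ld,b)$ the \emph{parameters} of $\rho$. The space $V_\rho$ is the closed span of the vectors $e^{vE}\xi$ with $v\in\R$ and $\xi\in\supp\ld$, so it is $B$-invariant.

For $0<\al<2$, the class of strictly $\al$-stable laws is $S^0_\al(\X)=S^0_{I/\al}(\X)$. The class $S_\al(\X)$ of all $\al$-stable laws, point masses included, is obtained by dropping \eqref{strict}.

On compact intervals, integrals of $t^{-E}$ are defined by integration by parts, as in \cite{JV}. The vector
\begin{equation}\label{Y}
Y_{a,c}=\int_{e^a}^{e^c}t^{-E}dX_t^{(\mu)}\quad\text{has exponent}\quad\int_a^cR_u\psi_\mu\,du .
\end{equation}
General Borel kernels $f\colon(0,\infty)\to\R^{d\times d}$ will occur only for $\X=\rd$, with integrals as in \cite{Sa06}. If $\rho=\Phi_f(\mu)$, then $\psi_\rho(z)=\lim\int_\ep^T\psi_\mu(f(t)^*z)\,dt$, where each integral converges absolutely. The Gaussian covariance of $\rho$ is $\int_0^\infty Q(f(t)^*z)\,dt$, and its L\'evy measure is
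\begin{equation}\label{LM}
M(D)=\int_0^\infty dt\int\one_D(f(t)x)\,\nu(dx),\qquad 0\notin D.
\end{equation}

\section{The results}

A \emph{schedule} is a Borel function $F\colon\R\times S\to[0,1]$ such that each $F(\cdot,\xi)$ is a probability distribution function. We abbreviate $J(F(u,\cdot))$ to $JF(u)$. Differential equations are understood in integrated form. We begin with a criterion valid for all $\X$ and $E$.

\begin{prop}\label{control}
A law $\rho\in S_E^0(\X)$ with parameters $(\ld,b)$ belongs to $\Ran(\Xi_E)$ if and only if there are a schedule $F$ and a continuous function $H\colon\R\to\X$ such that
\begin{equation}\label{ode}
H'=BH+JF,\qquad H(-\infty)=0,\qquad H(+\infty)=b .
\end{equation}
If $F$ and $H$ vanish for all $u$ below some $u_0$, then $\rho=\Xi_E(\mu)$ with $\mu$ compound Poisson.
\end{prop}

The four theorems below are our main results. The first solves \eqref{ode} in finite dimensions. For $E=I/\al$ it reduces to \cite[Theorem 3.3]{MRU}, since \eqref{strict} implies $b\in V_\rho$ when $1$ is not an eigenvalue of $E$.

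\begin{thm}\label{main}
For $\X=\rd$,
\[
\Ran(\Xi_E)=\{\rho\in S_E^0(\rd)\colon\rho(V_\rho)=1\}.
\]
In particular, the range contains every full law in $S_E^0(\rd)$. Each law in the range is obtained from a compound Poisson process with bounded jumps plus a linear drift.
\end{thm}

The second theorem says when the drift can be omitted. By an \emph{uncentered series} we mean an almost surely convergent series
\begin{equation}\label{ser}
\sum_{j=1}^\infty\tau_j^{-E}U_j ,
\end{equation}
where the $\tau_j$ are the arrival times of a homogeneous Poisson process and the $U_j$ are i.i.d.\ and independent of $\{\tau_j\}$.

\begin{thm}\label{series}
For $\rho=\law(Y)\in S_E^0(\rd)$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\rho$ is the law of an uncentered series.
\item[(b)] $\rho(C_\rho)=1$.
\item[(c)] No $\la z,Y\ra$ is a nonzero constant or a nondegenerate totally skewed stable variable of index in $(1,2)$.
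\end{enumerate}
In that case the $U_j$ can be taken bounded.
\end{thm}

\begin{ex}
Let $E=I/\al$ with $1<\al<2$. Then (c) says that every linear functional that is nonnegative on $\supp\ld$ vanishes there. For $\ld\ne0$ this means that $0$ lies in the relative interior of the convex hull of $\supp\ld$. This is a geometric form of the condition in \cite[Theorem 3.4]{MRU}.

In contrast, let $E$ be multiplication by a non-real number in $\mathbb C=\R^2$. A nonzero L\'evy measure of a law in $S_E^0(\R^2)$ has a spiral in its support, so $C_\rho=\R^2$. Thus every law in $S_E^0(\R^2)$ has an uncentered series, even when $\ld$ is a single atom.
\end{ex}

We turn to Banach spaces. The point $1$ is \emph{at most a pole} of the resolvent of $E$ if $\X=\X_0\oplus\X_1$, with closed invariant subspaces, possibly zero, such that $B$ is nilpotent on $\X_0$ and invertible on $\X_1$. This holds for all matrices and all scalars. We write $P\rho$ for the image of $\rho$ under an operator $P$.

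\begin{thm}\label{banach}
Suppose that $1$ is at most a pole of the resolvent of $E$, and let $P$ be the projection onto $\X_0$ along $\X_1$. Then
\[
\Ran(\Xi_E)\cap S_E^0(\X)\subset\{\rho\in S_E^0(\X)\colon (P\rho)(V_{P\rho})=1\}.
\]
Equality holds if and only if $(E-I)P$ has finite rank.
\end{thm}

\begin{cor}\label{scalar}
In every separable Banach space, $\Ran(\Xi_{I/\al})=S_\al^0(\X)$ for $\al\in(0,2)\setminus\{1\}$, and
\[
\Ran(\Xi_I)=\{\rho\in S_1^0(\X)\colon b\in\overline{\spn}\,\supp\ld\}.
\]
Every law in $\Ran(\Xi_I)$ is the law of an uncentered series.
\end{cor}

When $1$ is not a pole, the span criterion can fail even for a normal operator and a full law.

\begin{ex}\label{hilbert}
Let $\X$ be complex $\ell^2$, regarded as a real space, and let $(Ex)_n=(1-i/n)x_n$. Choose $b$ with all $b_n\ne0$ and $\|Bb\|=1$, and put $\xi=-Bb$ and $\ld=\delta_\xi$. The corresponding measure $M$ integrates $1\wedge\|x\|^2$, so $(\ld,b)$ are the parameters of some $\rho\in S_E^0(\X)$. If $\mathrm{Re}\sum_n\bar z_n\xi_ne^{-iv/n}=0$ for all $v$, then $z=0$, since the frequencies $\pm1/n$ are distinct. Hence $\rho$ is full.

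Suppose that \eqref{ode} has a solution, and write $F=F(\cdot,\xi)$. The function $K_n=H_n-b_nF$ tends to $0$ at $\pm\infty$, and $d(e^{-iu/n}K_n)=-b_ne^{-iu/n}dF$. So $\int e^{-iu/n}dF(u)=0$ for every $n$. But these integrals tend to $1$. Thus $\rho\notin\Ran(\Xi_E)$.
\end{ex}

The last theorem allows the kernel to vary. For $n=1,2,\dots$ put
\[
f_*(t)=\begin{cases}(t+\frac1n)^{-1},& n-\frac1n\le t<n+1-\frac1n,\\[2pt]
(n+1-t)^{-1},& n+1-\frac1n\le t<n+1-\frac1{n+1}.\end{cases}
\]

\begin{thm}\label{kernel}
(i) For every $d\ge1$,
\[
\Ran(\Phi_{f_*})=\{\rho\in S_1(\rd)\colon\rho(V_\rho)=1\}.
\]
In particular, this range contains every full $1$-stable law.

(ii) Let $d\ge2$ and $0<\al<2$. Let $f\colon(0,\infty)\to\R^{d\times d}$ be a Borel function with
\[
\Ran(\Xi_{I/\al})\subset\Ran(\Phi_f)\subset S_\al(\rd).
\]
Then $\Ran(\Phi_f)=S_\al^0(\rd)$ if $\al\ne1$, and $\Ran(\Phi_f)\subset\Ran(\Phi_{f_*})$ if $\al=1$. Consequently neither $S_1^0(\rd)$ nor any $S_\al(\rd)$ is the range of such a mapping.
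\end{thm}

\section{Proofs}

For $\mu=[\nu,\gm]$ put $\bar\nu=\int_\R\nu_u\,du$. By Fubini's theorem, $\bar\nu$ is given by \eqref{polar} with $dv\,\pi(\R\times d\xi)$ in place of $\pi$.

\begin{lem}\label{conv}
(i) If $\mu=[\nu,\gm]$ and $\bar\nu$ is a L\'evy measure, then $Y_{a,c}-\int_a^ch(u)\,du$ converges in probability as $a\to-\infty$ and $c\to\infty$. The limit has law $[\bar\nu,0]$.

(ii) A law $\mu=[\nu,\gm]$ is in $\Dom(\Xi_E)$ if and only if $\bar\nu$ is a L\'evy measure and $b=\lim\int_a^ch(u)\,du$ exists. Then $\Xi_E(\mu)=[\bar\nu,b]\in S_E^0(\X)$.

(iii) If $\mu\in\Dom(\Xi_E)$ has a nonzero Gaussian part, then so has $\Xi_E(\mu)$, and $\dim\X=\infty$.
\end{lem}

\begin{proof}
Suppose that $m_n\le\bar\nu$ and $\int q\,dm_n\to0$ for all $q\in L^1(\bar\nu)$. We claim that $[m_n,0]\to\delta_0$. The mass of $m_n$ outside the unit ball tends to $0$, so we may restrict all these measures to the ball. Let $Z_n$ and $Z_n'$ be independent, with laws $[m_n,0]$ and $[\bar\nu-m_n,0]$. They have mean zero. By Jensen's inequality,
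\[
\mathbb E\dist(Z_n,N)\le\mathbb E\dist(Z_n+Z_n',N)
\]
for each finite-dimensional subspace $N$. The right side does not depend on $n$. It is finite for $N=\{0\}$ and arbitrarily small for suitable $N$. Hence $\{Z_n\}$ is tight. Its characteristic functionals tend to $1$, which proves the claim.

By \eqref{Y}, the vector $Y_{a,c}-\int_a^ch$ has law $[\int_a^c\nu_u\,du,0]$, and it is additive in the interval. The claim, applied to intervals moving to $+\infty$ or to $-\infty$, gives the Cauchy property in (i). Characteristic functionals identify the limit.

Now let $\mu\in\Dom(\Xi_E)$ and $Y=\lim Y_{a,c}$. Then $Y-Y_{a,c}$ is infinitely divisible and independent of $Y_{a,c}$. So the L\'evy measure and the Gaussian covariance of $Y$ dominate those of $Y_{a,c}$. In particular $\bar\nu$ is a L\'evy measure, and (i) gives the equivalence and the formula in (ii). The exponent $\lim\int_a^cR_u\psi_\mu\,du$ is invariant under every $R_w$, which gives strict stability.

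Finally, the Gaussian covariance of $Y$ at $z$ is at least $\int_\R e^uQ(e^{-uE^*}z)\,du$. This is positive if $Q(z)>0$. In finite dimensions the integrand is an exponential polynomial, and a nonzero exponential polynomial is not integrable over $\R$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{control}]
Let $\rho=\Xi_E(\mu)$. By Lemma \ref{conv}, $\mu=[\nu,\gm]$ with $\pi(\R\times\cdot)=\ld$. Disintegration gives a schedule $F$ with
\begin{equation}\label{dis}
\pi(dv,d\xi)=F(dv,\xi)\,\ld(d\xi).
\end{equation}
The improper integral $H(u)=\int_{-\infty}^uh$ exists and has the required limits. By \eqref{h2}, $h-BH-JF$ is constant. Its integral over $[u,u+1]$ tends to $0$ as $u\to-\infty$, so the constant is $0$.

Conversely, let $(F,H)$ solve \eqref{ode}. Convolve both in $u$ with the uniform density on $[0,1]$. This preserves \eqref{ode} and gives $F(dv,\xi)\le dv$. Define $\nu$ by \eqref{polar} and \eqref{dis}. Then $\nu\le M$, so $\nu$ is a L\'evy measure, and $\bar\nu=M$. Put $\gm=BH(0)+JF(0)$. The function $BH+JF$ solves \eqref{h2}, so it equals $h$. Thus $\int_a^ch=H(c)-H(a)\to b$, and $\Xi_E([\nu,\gm])=\rho$ by Lemma \ref{conv}.

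If $F$ and $H$ vanish below $u_0$, then $\nu$ is finite. For $u<u_0$, formula \eqref{h1} reads $0=e^{uB}(\gm-\int_{\|x\|\le1}x\,\nu(dx))$. Hence $[\nu,\gm]$ is compound Poisson.
\end{proof}

The next lemma is used for each of the first three theorems. Fix $\rho\in S_E^0(\X)$ and a bounded projection $P$ commuting with $E$. Put $V=V_{P\rho}$. This is the closed span of the vectors $e^{vB}P\xi$ with $v\in\R$ and $\xi\in\supp\ld$. As in \eqref{span}, $(P\rho)(V)=1$ if and only if $Pb\in V$.

Call a schedule \emph{short} if, for some $L>0$, we have $F(u,\xi)=\one_{\{u\ge0\}}$ for all $\xi$ and all $|u|\ge L$. For a short schedule, the measure $\nu$ constructed above is finite and has bounded support. The function
\[
H_F(u)=\int_{-\infty}^ue^{(u-v)B}PJF(v)\,dv
\]
solves $H'=BH+PJF$ and vanishes for $u\le-L$. By \eqref{strict}, for $u\ge L$,
\begin{equation}\label{beta}
\begin{gathered}
H_F(u)=Pb+e^{uB}\beta(F),\\
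\beta(F)=-Pb+\int_\R e^{-vB}PJ\big(F(v,\cdot)-\one_{\{v\ge0\}}\big)\,dv .
\end{gathered}
\end{equation}

\begin{lem}\label{alt}
Suppose that $Pb\in V$. Let $W$ be a closed $B$-invariant subspace of $V$ of finite codimension, and suppose that no short schedule has $\beta(F)\in W$. Then there are a real number $\theta\ne0$ and a functional $z\in V^*$ vanishing on $W$ such that $z\circ B=\theta z$ on $V$, and $\la z,P\xi\ra$ is $\ld$-a.e.\ nonnegative but not $\ld$-a.e.\ zero.
\end{lem}

\begin{proof}
The set $\mathcal K$ of all $\beta(F)$ is a nonempty convex subset of $V$. Translating $F$ in time translates $H_F$, so $\mathcal K$ is invariant under every $e^{wB}$. Its image in the finite-dimensional space $V/W$ is convex and omits $0$. Therefore the closed convex cone
\[
C=\{z\in(V/W)^*\colon z\ge0\text{ on }\mathcal K\}
\]
is nonzero. It is invariant under every $e^{wB^*}$.

For a Borel set $D\subset S$ and $w\in\R$, consider the schedule equal to $\one_{\{u\ge w\}}$ for $\xi\in D$ and to $\one_{\{u\ge0\}}$ otherwise. It shows that
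\begin{equation}\label{test}
-Pb-\int_0^we^{-vB}PJ\one_D\,dv\in\mathcal K .
\end{equation}
If $z$ vanishes on $\mathcal K$, differentiation in $w$ gives $\la z,e^{-wB}PJ\one_D\ra=0$ for all $w$ and $D$. Then $z$ vanishes on $V$. So $C$ contains no line, and it has a compact convex base. By Brouwer's theorem, the base contains an eigenvector $z_n$ of $e^{B^*/n}$. It is also an eigenvector of $n(e^{B^*/n}-I)$. A limit point $z$ of $\{z_n\}$ is thus a nonzero element of $C$ with $B^*z=\theta z$ for a real $\theta$.

Since $z$ is an eigenvector and is nonzero on $V$, the function $\la z,P\xi\ra$ is not $\ld$-a.e.\ zero. By \eqref{test},
\[
\int_D\la z,P\xi\ra\,\ld(d\xi)\cdot\int_0^we^{-\theta v}dv\le-\la z,Pb\ra\qquad\text{for all $D$ and $w$}.
\]
If $\theta=0$, the second factor takes all real values, which is impossible. If $\theta\ne0$, it is unbounded in one direction. The first factor therefore has the same sign for all $D$. Replacing $z$ by $-z$ if necessary completes the proof.
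\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\rho\in\Ran(\Xi_E)$. By Lemma \ref{conv}, $\rho\in S_E^0(\rd)$. Take $H$ as in \eqref{ode}. Its image $y$ in $\rd/V_\rho$ solves $y'=By$. Since $y(-\infty)=0$, it lies in the spectral subspace for the eigenvalues with positive real part. Since $y$ is bounded, it is zero. Hence $b\in V_\rho$.

Conversely, let $\rho\in S_E^0(\rd)$ with $b\in V=V_\rho$. Decompose $V=V^-\oplus V^0\oplus V^+$ according to the signs of the real parts of the eigenvalues of $B$. Apply Lemma \ref{alt} with $P=I$ and $W=V^-\oplus V^+$. On $V/W$ the operator $B$ has no nonzero real eigenvalue. So there is a short schedule with $\beta(F)=\beta^-+\beta^+$, where $\beta^\pm\in V^\pm$. Put
\[
H(u)=H_F(u)-e^{uB}\beta^+ .
\]
This equals $-e^{uB}\beta^+$ near $-\infty$ and $b+e^{uB}\beta^-$ near $+\infty$, so it solves \eqref{ode}. As $F$ is short, the driving L\'evy measure is finite and has bounded support.
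\end{proof}

\begin{proof}[Proof of Theorem \ref{series}]
For $X_t=\sum_{\tau_j\le t}U_j$ we have $\int_0^Tt^{-E}dX_t=\sum_{\tau_j\le T}\tau_j^{-E}U_j$. This process has independent increments. So, in any $\X$, it converges in probability as $T\to\infty$ if and only if it converges almost surely. Thus, as in \cite{MRU}, the laws of uncentered series are exactly the images of compound Poisson laws under $\Xi_E$.

(a)$\Rightarrow$(b). By \eqref{LM}, each nonzero term of \eqref{ser} lies in $\supp M$ almost surely. The sum therefore lies in $C_\rho$.

(b)$\Rightarrow$(c). If the L\'evy measure of $\la z,Y\ra$ vanishes on $(-\infty,0)$, then $z\ge0$ on $C_\rho$, so $\la z,Y\ra\ge0$ almost surely. Applied to $z$ or $-z$, this excludes nonzero constants. It also excludes nondegenerate totally skewed stable laws of index greater than $1$, whose support is $\R$.

(c)$\Rightarrow$(a). By \eqref{span}, $b\in V=V_\rho$. Apply Lemma \ref{alt} with $P=I$ and $W=V^-$. Suppose that it produces $z$ and $\theta$. Then $\theta>0$, because $z$ vanishes on $V^-$. Also $\theta<1$, because $1-\theta$ is an eigenvalue of $E$. Put $\al=1/(1-\theta)>1$ and extend $z$ to $\rd$. For $\xi\in\supp\ld$ we have $\la z,e^{vE}\xi\ra=e^{v/\al}\la z,\xi\ra$. The L\'evy measure of $\la z,Y\ra$ is thus a positive multiple of $y^{-1-\al}\one_{\{y>0\}}dy$. This forces $\al<2$ and contradicts (c).

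Hence $\beta(F)\in V^-$ for some short $F$. By \eqref{beta}, $(F,H_F)$ solves \eqref{ode}, and both functions vanish near $-\infty$. Proposition \ref{control} gives a compound Poisson law, and its jumps are bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{banach}]
Put $V=V_{P\rho}$. If $H$ solves \eqref{ode}, the image of $PH$ in $\X_0/V$ solves $y'=By$. It is a polynomial, since $B$ is nilpotent there, and it tends to $0$ at $-\infty$. So it vanishes, and $Pb\in V$. This proves the inclusion.

\smallskip
\emph{Step 1: finite rank, the component in $\X_0$.} Suppose that $BP$ has finite rank and $Pb\in V$. Then $W=V\cap\ker B$ has finite codimension in $V$. Since $B$ is nilpotent on $V$, Lemma \ref{alt} gives a short schedule $F_0$, with constant $L_0$, such that $\beta=\beta(F_0)\in W$. The function $H_0=H_{F_0}$ equals $0$ for $u\le-L_0$ and $Pb+\beta$ for $u\ge L_0$. We remove $\beta$ by a sequence of increasingly slow corrections.

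Let $B^nP=0$, and let $V'$ be the space of sums $\sum_{0\le j<n}B^jPJq_j$ with bounded Borel $q_j$. It is dense in $V$ by the Hahn--Banach theorem. So $W$ has a finite-dimensional complement in $V$ that lies in $V'$. Projecting along this complement shows that $V'\cap W$ is dense in $W$. We can therefore write
\[
-\beta=\sum_{k\ge1}w_k,\qquad\sum_k\|w_k\|<\infty,\qquad w_k=\sum_{j<n}B^jPJq_{kj}\in W .
\]
Fix a smooth $\phi\colon\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $L_k\ge L_0$ put $\phi_k(u)=\phi(u/L_k)$ and
\begin{align*}
r_k(u,\xi)&=\sum_{j<n}\phi_k^{(j+1)}(u)\,q_{kj}(\xi),\\
H_k(u)&=\phi_k(u)w_k+\sum_{j<n}\,\sum_{0\le l<j}\phi_k^{(j-l)}(u)\,B^lPJq_{kj}.
\end{align*}
Since $Bw_k=0$, telescoping gives
\[
H_k'-BH_k=\phi_k'w_k+\sum_{j<n}\big(\phi_k^{(j+1)}-\phi_k'B^j\big)PJq_{kj}=PJr_k .
\]
For fixed $k$, as $L_k\to\infty$, we have $H_k-\phi_kw_k=O(L_k^{-1})$ and $\partial_ur_k=O(L_k^{-2})$ uniformly. Choose $L_k$ so large that
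\[
\sup\|H_k\|\le\|w_k\|+2^{-k},\qquad\sup|\partial_ur_k|\le\frac{2^{-k}}{3L_k}.
\]

Let $\kappa_k$ be the uniform density on $[0,3L_k]$. On $(L_k,2L_k)$ the schedule $\kappa_k*F_0$ has derivative $1/(3L_k)$, and outside this interval $r_k=0$. Hence $\kappa_k*F_0+2^kr_k$ is a schedule. So is the first of the sums
\[
F_*=\sum_{k\ge1}(2^{-k}\kappa_k*F_0+r_k),\qquad H_*=\sum_{k\ge1}(2^{-k}\kappa_k*H_0+H_k).
\]
Both sums converge uniformly and vanish for $u\le-L_0$. Moreover,
\[
H_*'=BH_*+PJF_*,\qquad H_*(+\infty)=Pb+\beta+\sum_kw_k=Pb .
\]

\emph{Step 2: the component in $\X_1$.} Let $B_1=B|_{\X_1}$, and choose $\ep>0$ so that $i\omega-B_1$ is invertible for $|\omega|\le\ep$. Take a probability density $\varphi$ in the Schwartz class whose Fourier transform $\hat\varphi(\omega)=\int e^{-i\omega u}\varphi(u)\,du$ is supported in $(-\ep,\ep)$. Put
\[
\mathcal G(u)=\frac1{2\pi}\int e^{i\omega u}\,\hat\varphi(\omega)\,(i\omega-B_1)^{-1}d\omega .
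\]
This is a Schwartz function with values in the real operators on $\X_1$. It satisfies $\mathcal G'-B_1\mathcal G=\varphi I$ and $\int\mathcal G=-B_1^{-1}$. Define
\[
F=\varphi*F_*,\qquad H=\varphi*H_*+\mathcal G*\big((I-P)JF_*\big).
\]
Then $F$ is a schedule, $H'=BH+JF$ and $H(-\infty)=0$. By \eqref{strict},
\[
H(+\infty)=Pb-B_1^{-1}(I-P)J1=b .
\]
Proposition \ref{control} now gives equality in the theorem.

\smallskip
\emph{Step 3: infinite rank.} Suppose that $BP$ has infinite rank. Put $N_j=\ker B^j\subset\X_0$. The operator $B$ induces injections $N_{j+1}/N_j\to N_j/N_{j-1}$, and $\X_0/N_1$ is infinite-dimensional. Hence so is $N_2/N_1$, and so is $BN_2$. Choose $x_k\in N_2\cap S$ inductively with
\[
d_k=\dist(Bx_k,W_k)>0,\qquad W_k=\spn\{x_j,Bx_j\colon j<k\}.
\]
Choose $a_k>0$ with $a_k\le d_k/k$, $a_{k+1}\le a_k/2$ and $4\|B\|a_{k+1}\le a_kd_k$. For $b=\sum a_kx_k$ we then have
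\begin{equation}\label{far}
\dist(Bb,W_k)\ge a_kd_k/2 .
\end{equation}
Put $\eta=-Bb/\|Bb\|$ and
\[
\ld=\|Bb\|\,\delta_\eta+\sum_k\ep_k(\delta_{x_k}+\delta_{-x_k}),\qquad0<\ep_k\le a_k^4 .
\]
For $x\in N_2$ we have $e^{vE}x=e^v(x-vBx)$. So each summand of $\ld$ defines a L\'evy measure on a space of dimension at most two. Take $\ep_k$ so small that the symmetric law corresponding to the $k$th term gives mass at most $2^{-k}$ to $\{\|x\|>2^{-k}\}$. Independent vectors with these laws are summable almost surely, so $\ld$ defines a L\'evy measure on $\X$. As $J1=-Bb$, we obtain $\rho\in S_E^0(\X)$ with parameters $(\ld,b)$. Clearly $P\rho=\rho$ and $b\in V_\rho$.

Suppose that $(F,H)$ solves \eqref{ode}. We may replace $H$ by $PH$. Then $B^2H$ solves $y'=By$ in $\X_0$ and tends to $0$ at $-\infty$, so $B^2H=0$. Put
\[
K(u)=H(u)-b\one_{\{u\ge0\}},\qquad G(u)=J\big(F(u,\cdot)-\one_{\{u\ge0\}}\big).
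\]
In the sense of distributions, $(\partial-B)K=G-b\delta_0$. Applying $\partial+B$ gives $K''=(\partial+B)(G-b\delta_0)$. Test this against $\chi(u/L)$, where $\chi$ is smooth, compactly supported and equal to $1$ near $0$. The result is
\[
Bb=L\int BG(Ls)\chi(s)\,ds-\int G(Ls)\chi'(s)\,ds-\frac1L\int K(Ls)\chi''(s)\,ds .
\]
Here $K$ is bounded, and
\[
G(u)=\sum_{j\ge1}\ep_jc_j(u)x_j-c_0(u)Bb,
\]
where all $|c_j|\le1$ and $c_0(u)=F(u,\eta)-\one_{\{u\ge0\}}$ tends to $0$ at $\pm\infty$. Since $B^2b=0$, the term with $c_0$ contributes only $o(1)Bb$ to the right side as $L\to\infty$. Pass to the quotient by $W_k$. There are constants $C$ and $L_*$, independent of $k$, such that
\[
\dist(Bb,W_k)\le C\Big(L\sum_{j\ge k}\ep_j+\frac1L\Big),\qquad L\ge L_* .
\]
For large $k$ take $L=a_k^{-2}$. With \eqref{far} this gives $d_k\le6Ca_k\le6Cd_k/k$, which is impossible. Hence $\rho\notin\Ran(\Xi_E)$.
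\end{proof}

\begin{proof}[Proof of Corollary \ref{scalar}]
Gaussian parts cannot occur, because $\int_0^\infty t^{-2/\al}dt=\infty$. Apply Theorem \ref{banach}, with $P=0$ for $\al\ne1$ and $P=I$ for $\al=1$. In the latter case the pair $(F_*,H_*)$ of Step 1 already solves \eqref{ode}. It vanishes near $-\infty$, so the driving law can be taken compound Poisson.
\end{proof}

For the last theorem we first reduce matrix kernels to nonnegative scalar ones.

\begin{lem}\label{rigid}
Let $d\ge2$ and $\Ran(\Xi_{I/\al})\subset\Ran(\Phi_f)$. Then $f(t)=g(t)A$ for almost all $t$, where $g\ge0$ is scalar and $A$ is an invertible matrix.
\end{lem}

\begin{proof}
Say that $x$ \emph{hits} $v\ne0$ if $f(t)x\in(0,\infty)v$ on a set of $t$ of positive measure. We first construct a countable set $\mathcal A$ of matrices such that, whenever $x$ hits $v$, some $A\in\mathcal A$ satisfies $Ax\in\R v\setminus\{0\}$.

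Let $m$ be the image of $e^{-t}dt$ under $f$. Call a linear space $N$ of matrices \emph{essential} if it contains a Borel set of positive $m$-measure that meets every proper subspace of $N$ in a null set. Such sets for distinct essential spaces are almost disjoint, so there are at most countably many essential spaces. Let $\mathcal A$ consist of a basis of each. If $x$ hits $v$, then $\Omega=\{A\colon Ax\in(0,\infty)v\}$ has positive measure. A space $N$ of least dimension with $m(\Omega\cap N)>0$ is essential and is spanned by $\Omega\cap N$. So $Nx=\R v$, and one of its basis elements has the required property.

The pairs $(v,v')$ hit by a common $x$ therefore lie in the union, over $A,A'\in\mathcal A$, of the sets $\{(Ax,rA'x)\colon x\in\rd,\ r\in\R\}$. This union is null in $\R^{2d}$, since $d+1<2d$. Hence for almost every $(v_1,v_2)$, with $v_3=-v_1-v_2$, no $x$ hits two of $v_1,v_2,v_3$.

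For such a triple, take $\ld=\sum_j\|v_j\|\delta_{v_j/\|v_j\|}$ and $b=0$. The law with these parameters lies in $\Ran(\Xi_{I/\al})$, so it equals some $\Phi_f(\mu)$. By \eqref{LM}, for $\nu$-almost every $x$ the vector $f(t)x$ lies in $\bigcup_j[0,\infty)v_j$ for almost all $t$, and some such $x$ hits $v_1$. It does not hit $v_2$ or $v_3$. Thus for almost every $v$ there is an $x_v$ that hits $v$ and satisfies $f(t)x_v\in[0,\infty)v$ for almost all $t$.

For some $A\in\mathcal A$, the set $\Sigma$ of those $v$ with $Ax_v\in\R v\setminus\{0\}$ is not null. It lies in the range of $A$, so $A$ is invertible. Each $v\in\Sigma$ is an eigenvector of $f(t)A^{-1}$ for almost all $t$, with an eigenvalue that does not change sign as $t$ varies. Finitely many hyperplanes do not cover $\Sigma$, so $\Sigma$ contains $d+1$ vectors any $d$ of which are independent. A matrix with such eigenvectors is scalar. So $f(t)=g(t)A$ almost everywhere, with $g$ of constant sign. Replace $A$ by $-A$ if necessary.
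\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}]
We start with an observation. Let $g\ge0$ be scalar with $\int_0^\infty g=\infty$, and suppose that $\rho=\Phi_g(\mu)$ has no Gaussian part. Then
\begin{equation}\label{obs}
\rho(V_\rho)=1 .
\end{equation}
Indeed, $\mu$ has no Gaussian part either. If $z$ vanishes on $V_\rho$, it vanishes $\nu$-a.e.\ by \eqref{LM}. Then $\la z,X_t^{(\mu)}\ra=t\la z,\gm\ra$, and convergence of the integral forces $\la z,\gm\ra=0$. Now use \eqref{span}.

(i) For $n=1,2,\dots$ in turn, the function $1/f_*$ runs with unit speed up through $[n,n+1)$ and then down through $(\frac1{n+1},\frac1n]$. Hence, taking $E=I$ in \eqref{Y},
\[
\law\Big(\int_0^Tf_*\,dX^{(\mu)}\Big)=\law(Y_{a(T),c(T)}),
\]
where $c(T)\to\infty$ and $a(T)+c(T)\to0$. Also $\int f_*=\int f_*^2=\infty$. So a law in the range has no Gaussian part and has L\'evy measure $\bar\nu$. It is therefore $1$-stable, and it satisfies \eqref{obs}.

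Conversely, let $\rho=[M,b]\in S_1(\rd)$, with polar measure $dv\,\ld(d\xi)$ and $b\in V_\rho=\spn\supp\ld$. The map $w\mapsto\int\xi\la w,\xi\ra\,\ld(d\xi)$ is positive definite on $V_\rho$. So a unique $w\in V_\rho$ is sent to $b$. Let $\mu_{\ld,w}$ be the compound Poisson law with L\'evy measure
\[
\nu(D)=\int_S\one_D\big(e^{-\la w,\xi\ra}\xi\big)\,e^{\la w,\xi\ra}\,\ld(d\xi),
\]
translated by $-\frac12J1$. Then $\bar\nu=M$, and \eqref{h1} gives
\[
h(u)=\int_S\xi\,\big(\one_{\{u\ge-\la w,\xi\ra\}}-\tfrac12\big)\,\ld(d\xi).
\]
For large $-a$ and $c$ it follows that
\begin{equation}\label{pv}
\int_a^ch(u)\,du=b+\frac{a+c}2\,J1 .
\end{equation}
By Lemma \ref{conv}(i), $\int_0^Tf_*\,dX^{(\mu_{\ld,w})}$ converges in law to $\rho$. It has independent increments in $T$, so it converges in probability.

(ii) The map $X\mapsto AX$ permutes the L\'evy processes when $A$ is invertible. By Lemma \ref{rigid} we may thus assume that $f=g\ge0$ is scalar. It is not almost everywhere zero. If $\int g<\infty$, a Poisson process with a fixed jump $x\ne0$ yields a law with $0<\int|y|\,M(dy)<\infty$. No stable law has this property, so $\int g=\infty$. For $\al=1$ the assertion now follows from \eqref{obs} and (i).

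Let $\al\ne1$ and $\rho=\Phi_g(\mu)$. Put
\[
k_z(y)=e^{i\la z,y\ra}-1-i\la z,y\ra\one_{\{\al>1\}} .
\]
The measure $M$ integrates $1\wedge|y|$ if $\al<1$, and $|y|\wedge|y|^2$ if $\al>1$. By \eqref{LM}, so does $\nu$. Thus $\psi_\mu(z)=\int k_z\,d\nu+i\la z,\gm'\ra$ for some $\gm'$. By Fubini's theorem,
\[
\psi_\rho(z)=\int k_z\,dM+\lim_{\ep\downarrow0,\,T\uparrow\infty}\int_\ep^Ti\la z,\gm'\ra g(t)\,dt .
\]
This forces $\gm'=0$. So $\psi_\rho$ is positively homogeneous of degree $\al$, and $\rho\in S_\al^0(\rd)$.

In either case $\Ran(\Phi_f)$ contains no $\delta_x$ with $x\ne0$, which gives the last assertion.
\end{proof}

\section{Final remarks}

\begin{rem}
After Theorem 3.7 of \cite{MRU}, the authors ask for a description of a subdomain that $\Xi_I$ maps bijectively onto its range and that contains the centered compound Poisson laws with jumps on $S$. One such subdomain is
\[
\Big\{\mu_{\ld,w}\colon\int_S\xi\,\ld(d\xi)=0,\ w\in\spn\supp\ld\Big\}.
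\]
Indeed, by \eqref{pv} and Lemma \ref{conv}, the law $\Xi_I(\mu_{\ld,w})$ has parameters $\ld$ and $\int\xi\la w,\xi\ra\,\ld(d\xi)$. The laws with jumps on $S$ correspond to $w=0$.
\end{rem}

\begin{rem}
The assumption $d\ge2$ in Theorem \ref{kernel}(ii) is needed, because $S_1^0(\R)$ is a range. Put $r_0=s_0=0$, and for $k\ge1$ define $r_k$ and $s_k$ by $\int_0^{r_k}f_*=\sqrt k$ and $\int_0^{s_k}f_*=1+\sqrt k$. Form $f$ by laying end to end the pieces $f_*|_{[s_{k-1},s_k)}$ and $-f_*|_{[r_{k-1},r_k)}$, $k=1,2,\dots$. Then $\int_0^Tf\to1$, and the image of Lebesgue measure under $f$ is $y^{-2}dy$ on $\R\setminus\{0\}$.

Every law in $\Ran(\Phi_f)$ therefore has no Gaussian part, and its L\'evy measure is a multiple of $y^{-2}dy$. So it lies in $S_1^0(\R)$. Conversely, let $N_1$ and $N_2$ be independent Poisson processes of unit rate. The process $N_1(at)-N_2(at)+\gm t$ yields the Cauchy law with centre $\gm$ and scale proportional to $a\ge0$. These laws exhaust $S_1^0(\R)$.
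\end{rem}

\begin{rem}
The cone criterion of Theorem \ref{series} fails in $\ell^2$, even for $E=I/\al$ with $1<\al<2$. Let $\{\xi_k\}$ be linearly independent and dense in $S$. Take $\ld=\sum\ld_k\delta_{\xi_k}$ with $\ld_k>0$ and
\[
\sum_{k>n}\ld_k^{1/\al}=o\big(\dist(\xi_1,\spn\{\xi_2,\dots,\xi_n\})\big).
\]
The corresponding law $\rho\in S_\al^0(\ell^2)$ has $C_\rho=\ell^2$.

Suppose that $\rho$ comes from a compound Poisson law, with L\'evy measure $\nu$ and schedule $F$. Put $\theta=1-1/\al$ and $c_k=\ld_k\int e^{-\theta v}F(dv,\xi_k)>0$. Jensen's inequality gives $c_k\le\nu(\ell^2)^\theta\ld_k^{1/\al}$. By \eqref{h1}, $e^{-\theta u}h(u)\to\sum c_k\xi_k$ as $u\to\infty$. Since $h=BH+JF$ is bounded, this sum is $0$. The choice of $\ld_k$ then forces $c_1=0$, a contradiction.
\end{rem}

\end{document}
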